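\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\RR{{\mathbb R}}
\def\ep{\varepsilon}
\def\la{\lambda}

\title{\sc The extremal solution of the singular Lane-Emden-Fowler equation with convection term: regularity up to dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the end point $\mu^*$ of the minimal branch of the Dirichlet problem $-\Delta u=g(u)+\la|\nabla u|^p+\mu K(x)f(u)$ in a smooth bounded domain of $\RR^N$. Here $1<p\le2$, $\la>0$ is arbitrary, $g$ may be singular at the origin, and $f$ is convex, nondecreasing and nonconstant. We prove that a classical solution exists at $\mu=\mu^*$ if $N\le9$, and that this dimension is optimal for every $p$. The only case left aside is that in which $N\ge4$, $p<2$, and $f(s)s^{-p/(2-p)}$ oscillates between two positive constants without converging. For $p<2$ the problem is not variational, and the convection term may survive blow-up. To deal with this we show that $-\Delta u=u^q+\kappa|\nabla u|^{2q/(q+1)}$ has no positive stable solution in $\RR^N$, $N\le10$, for any $q>1$ and $\kappa>0$.

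\noindent{\bf Key words}: singular elliptic equation, convection term, extremal solution, stability, Liouville theorem.

\noindent{\bf 2020 Mathematics Subject Classification}: 35B32, 35B35, 35B45, 35B53, 35J75.
\end{abstract}

\section{Introduction and the main results}

{\it Is there something ``sacred'' about dimension 10?} Brezis \cite{B} asked this about the problem $-\Delta u=\mu f(u)$, with $f$ convex, increasing and superlinear. Its minimal solutions exist up to a threshold $\mu^*$, and the issue is whether they converge to a classical solution or blow up as $\mu\nearrow\mu^*$ (see also \cite{BV}). For $f(u)=e^u$ they stay bounded if $N\le9$ \cite{CR}, and they blow up in balls if $N\ge10$ \cite{JL}. For general $f$, boundedness was proved by Nedev \cite{N} for $N\le3$ and finally by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} for $N\le9$.

This paper treats the same question in the presence of nonlinear convection. Let $\Omega\subset\RR^N$ $(N\ge2)$ be a smooth bounded domain, and consider
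\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=g(u)+\la|\nabla u|^p+\mu K(x)f(u)&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $1<p\le2$, $\la,\mu>0$, and $K$ is H\"older continuous and positive on $\overline\Omega$. Solutions are classical, that is, they belong to $C^2(\Omega)\cap C(\overline\Omega)$. We always assume:

\smallskip
$(f)$ $f\in C^1[0,\infty)$ is convex, nondecreasing, nonconstant, and positive on $(0,\infty)$;

$(g)$ $g\in C^1(0,\infty)$ is nonnegative and convex, $g(\infty)=0$, and $s|g'(s)|\le Cg(s)$.
\smallskip

\noindent The model is $g(s)=s^{-a}$, with any $a>0$. We also allow $g\equiv0$, provided $f(0)>0$.

Ghergu and R\u adulescu \cite{GR} studied \eqref{P} for singular $g$. They found a threshold $\mu^*\in(0,\infty)$ with existence for $\mu<\mu^*$ and nonexistence for $\mu>\mu^*$. They decided the threshold case when $p=2$ and $Kf\equiv1$: there is then no solution, and the branch blows up throughout $\Omega$. For $f$ depending on $u$, the case $\mu=\mu^*$ was left undecided.

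The later regularity theory does not answer this question. The estimates of \cite{CFRS} have been extended to linear operators with bounded drift by Erneta \cite{E}; see also \cite{HZZ} for sign-changing nonlinearities. In \eqref{P}, however, the drift of the linearized operator has size $|\nabla u|^{p-1}$, so it blows up together with the solution. When $p=2$, the Hopf--Cole substitution removes the gradient term (see \cite{AB}), and \cite{CFRS} applies if $g\equiv0$ and $K\equiv1$. Terra \cite{T} treated the nonvariational term $b(x)|\nabla u|^2$ for $f(u)=e^u$, under a restriction on the oscillation of $b$. For $1<p<2$ there is no such substitution, and we know of no earlier result in the optimal range of dimensions, even for $f(u)=e^u$ and $g\equiv0$.

For $p<2$ set
$$q=\frac p{2-p},\qquad \beta=\frac{2-p}{p-1}=\frac2{q-1},\qquad
\ell_-=\liminf_{s\to\infty}\frac{f(s)}{s^q},\qquad \ell_+=\limsup_{s\to\infty}\frac{f(s)}{s^q}.$$
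We say that $f$ {\it oscillates critically} if $p<2$ and $0<\ell_-<\ell_+<\infty$. For a given $f$ this can happen for at most one value of $p$. It never happens for exponentials, powers, or powers with logarithmic factors. We denote by $u_\mu$, $0<\mu<\mu^*$, the minimal solution of \eqref{P}.

\begin{theorem}\label{th1}
Assume one of the following conditions:\\
{\rm (i)} $N\le9$ and $f$ does not oscillate critically;\\
{\rm (ii)} $N\le3$;\\
{\rm (iii)} $p<2$, and either $\ell_-=0$ with $N$ arbitrary, or $\ell_-=\ell_+<\infty$ with $N=10$.\\
Then $\sup_{\mu<\mu^*}\|u_\mu\|_\infty<\infty$, and $u^*=\lim_{\mu\nearrow\mu^*}u_\mu$ is a classical solution. Thus \eqref{P} has a solution if and only if $\mu\le\mu^*$.
\end{theorem}

Neither smallness of $\la$ nor convexity of $\Omega$ is required. Superlinearity of $f$ is not required either, and this is an effect of the convection: for $\la=0$, $g\equiv0$ and $f(s)=1+s$ there is no solution at $\mu^*$.

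When $f(s)$ grows like $s^q$, diffusion, reaction and convection have the same scaling, and \eqref{P} is not a perturbation of a variational problem. This case rests on the following result.

\begin{theorem}\label{th2}
Let $N\le10$, $q>1$, $p=2q/(q+1)$ and $\kappa>0$. Then the equation
\begin{equation}\label{E}
-\Delta u=u^q+\kappa|\nabla u|^p\quad\mbox{in }\RR^N
\end{equation}
has no positive $C^2$ solution which is stable, in the sense that
\begin{equation}\label{S}
\int qu^{q-1}\xi^2\le\int\Big|\nabla\xi-\frac{p\kappa}2|\nabla u|^{p-2}\nabla u\,\xi\Big|^2\quad\mbox{for all }\xi\in C_c^1(\RR^N).
\end{equation}
\end{theorem}

Condition \eqref{S} holds whenever the linearized equation has a positive super-solution. For $\kappa=0$, Theorem \ref{th2} is due to Farina \cite{F}, and the dimension $10$ is then optimal. Nonexistence for \eqref{E} without stability is known for large $\kappa$ (Bidaut-V\'eron, Garc\'\i a-Huidobro and V\'eron \cite{BGV}) and for $q\le(N+2)/(N-2)$ (Ma, Wu and Zhang \cite{MWZ}). Theorem \ref{th2} covers all supercritical exponents and all $\kappa>0$.

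Our last result shows that the dimension in Theorem \ref{th1}(i) cannot be improved.

\begin{theorem}\label{th3}
Let $N\ge10$, $\Omega=B_1$, $K\equiv1$ and $g(s)=s^{-1/2}$. Take $f(s)=e^s$ if $1<p<2$, and $f(s)=\exp\big((e^{\la s}-1)/\la-\la s\big)$ if $p=2$. If $\la>0$ is small, then \eqref{P} has no solution for $\mu=\mu^*$, and $\|u_\mu\|_\infty\to\infty$ as $\mu\nearrow\mu^*$.
\end{theorem}

We have not been able to settle one case, which we leave as an {\bf open problem}: does Theorem \ref{th1} hold for critically oscillating $f$ when $4\le N\le9$?

The proof of Theorem \ref{th1} is a blow-up argument in the tradition of Gidas and Spruck \cite{GS}. If $f$ grows fast, we find scales on which both the convection and the singular term disappear, and we apply the estimates of \cite{CFRS} to smooth approximations of the limit. Otherwise the convection remains in the limit, and we use Theorem \ref{th2}. That theorem follows by showing that a Bernstein argument for large $\kappa$ and a stability argument for small $\kappa$ cover overlapping ranges. A division of this kind, without stability, is used in \cite{MWZ}.

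Section 2 collects the auxiliary results. The three theorems are proved in Sections 3, 4 and 5. Section 4 does not depend on Section 3.

\section{Auxiliary results}

We write $d(x)={\rm dist}(x,\partial\Omega)$, $p'=p/(p-1)$ and $H(\xi)=\la|\xi|^p$. We use freely the interior $C^{1,\gamma}$ estimates for bounded solutions of $|\Delta u|\le C(1+|\nabla u|^2)$, see \cite{LU}. Super-solutions of \eqref{P} are understood to lie in $C^2(\Omega)\cap C(\overline\Omega)$, to be positive in $\Omega$, and to vanish on $\partial\Omega$.

\begin{lem}\label{barrier}
There is $\rho_0=\rho_0(\Omega)>0$ with the following property. Let $0<\rho\le\rho_0$, $t>0$ and $A\ge1$. Suppose that $W\in C^2(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$, that $0\le W\le1$, and that
$$-\Delta W\le A(|\nabla W|^2+\rho^{-2})\quad\mbox{in }\{d<\rho,\ W>t\}.$$
Then $W\le t+C(A)\,d/\rho$ in $\Omega$.
\end{lem}

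\begin{proof}
On that set, $Z=e^{AW}-e^{At}$ satisfies $-\Delta Z\le A^2e^A\rho^{-2}$. If $\rho_0$ is small, $\chi=2d/\rho-d^2/\rho^2$ satisfies $-\Delta\chi\ge\rho^{-2}$ in $\{d<\rho\}$. The maximum principle gives $W-t\le Z\le A^2e^A\chi$ in $\{d<\rho,\ W>t\}$. Elsewhere the claim is trivial.
\end{proof}

We shall apply this lemma together with the inequality $|\nabla W|^p\le\rho^{2-p}(|\nabla W|^2+\rho^{-2})$.

\begin{lem}\label{apriori}
Let $u$ solve \eqref{P}. Then
\begin{equation}\label{gbound}
g(u)\le 2Nu/d^2,\qquad |g'(u)|\le C/d^2,
\end{equation}
\begin{equation}\label{int}
\int_\Omega\Big(\mu Kf(u)+\frac\la2|\nabla u|^p\Big)\eta^{p'}\le C\int_\Omega|\nabla\eta|^{p'}\quad\mbox{for }0\le\eta\in C^1_c(\Omega).
\end{equation}
If $p<2$ and $\mu\ge\mu_0>0$, then
\begin{equation}\label{mean}
\frac1{|B_r|}\int_{B_r(x)}u\le Cr^{-\beta}\quad\mbox{whenever }2r\le d(x).
\end{equation}
The constants do not depend on $u$ or $\mu$.
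\end{lem}

\begin{proof}
Suppose the first inequality fails at $x_0$. Choose $t>u(x_0)$ with $g(t)>2Nt/d(x_0)^2$. The function $t(1-|x-x_0|^2/d(x_0)^2)-u$ has a positive interior maximum in $B_{d(x_0)}(x_0)$. At that point $u<t$, so $g(t)\le-\Delta u\le2Nt/d(x_0)^2$, a contradiction. The bound on $g'$ follows from $(g)$.

For \eqref{int}, multiply the equation by $\eta^{p'}$ and use Young's inequality. Since $f(s)\ge cs-C$, this bounds $u$ in $L^1_{\rm loc}(\Omega)$ for $\mu\ge\mu_0$. By \eqref{int} and Poincar\'e's inequality, the mean oscillation of $u$ on a ball $B_r(x)$ with $2r\le d(x)$ is at most $Cr^{1-p'/p}=Cr^{-\beta}$. Such a ball can be joined to one of radius at least $c(\Omega)$ by a chain of such balls, with geometrically increasing radii and with consecutive balls overlapping in a fixed proportion. Indeed, one first dilates the ball and then moves it along the inner normal. Summing the oscillations gives \eqref{mean}.
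\end{proof}

\begin{lem}\label{branch}
{\rm (i)} If \eqref{P} has a super-solution, it has a solution $u_\mu$ lying below every super-solution. The supremum $\mu^*$ of such $\mu$ belongs to $(0,\infty)$.\\
{\rm (ii)} The map $\mu\mapsto\|u_\mu\|_\infty$ is nondecreasing and continuous on $(0,\mu^*)$.\\
{\rm (iii)} For $\mu<\mu^*$, $u=u_\mu$ and $b=DH(\nabla u)$, we have
\begin{equation}\label{stab}
\int_\Omega\big(\mu Kf'(u)+g'(u)\big)\xi^2\le\int_\Omega\big|\nabla\xi-\tfrac12b\,\xi\big|^2\quad\mbox{for all }\xi\in C_c^1(\Omega).
\end{equation}
{\rm (iv)} If $\sup_{\mu<\mu^*}\|u_\mu\|_\infty<\infty$, then $u^*$ solves \eqref{P} with $\mu=\mu^*$.
\end{lem}

\begin{proof}
(i) Let $c=\inf_{x,s}(g(s)+\mu K(x)f(s))>0$, and let $v_0$ solve $-\Delta v_0=c$ with zero boundary values. It is a sub-solution lying below every super-solution. Take smooth domains $\Omega_j\Subset\Omega$ increasing to $\Omega$, and define $v_j$ by
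$$-\Delta v_j-H(\nabla v_j)-g(v_j)=\mu Kf(v_{j-1})\ \mbox{ in }\Omega_j,\qquad v_j=v_0\ \mbox{ in }\Omega\setminus\Omega_j.$$
These nonsingular problems are solvable by the sub- and super-solution method \cite{AC}. Their left-hand side obeys the comparison principle, because $g$ is nonincreasing. Hence $v_j$ increases with $j$ and stays below every super-solution. Its limit is $u_\mu$.

By Young's inequality, $\la t^p\le\tau t^2+c'$ for $t\ge0$, where $\tau c'$ can be made as small as we wish. By \cite[Lemma 3.1]{GR}, the problem with right-hand side $G(u)+\tau|\nabla u|^2+\mu Kf(u)$ is solvable for small $\mu$ if $G$ is positive and nonincreasing, $G(0+)=\infty$, and $\tau G(\infty)$ is less than the first Dirichlet eigenvalue of $-\Delta$. Taking $G(s)=g(s)+s^{-1}+c'$ gives $\mu^*>0$. Since $u_\mu$ is nondecreasing in $\mu$, \eqref{int} gives $\mu^*<\infty$.

(ii) Let $\mu<\nu<\mu^*$ and $0<t<1$. As $f,g,H$ are convex and $u_\mu\le u_\nu$, the function $(1-t)u_\mu+tu_\nu$ is a super-solution for the parameter $(1-t)\mu+t\nu$. So $\|u_\mu\|_\infty$ is convex in $\mu$, hence continuous.

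(iii) By convexity, $\varphi=u_\nu-u_\mu\ge0$ satisfies
$$-\Delta\varphi>b\cdot\nabla\varphi+(\mu Kf'(u)+g'(u))\varphi.$$
In particular $\varphi>0$. Multiply by $\xi^2/\varphi$ and set $Z=\nabla\varphi/\varphi$. The left-hand side of \eqref{stab} is at most $\int 2\xi Z\cdot(\nabla\xi-\frac12b\xi)-\xi^2|Z|^2$, and \eqref{stab} follows.

(iv) Interior estimates give the equation for $u^*$. Lemma \ref{barrier} gives $u_\mu\le t+C_td$ for every $t>0$, uniformly in $\mu$. So $u^*$ vanishes continuously on $\partial\Omega$.
\end{proof}

The next statement is \cite[Theorems 1.2 and 6.1]{CFRS}, in the form given in \cite{C}.

\begin{lem}\label{cfrs}
Let $N\le9$, and let $D$ be $\RR^N$ or $\RR^N_+=\{x_N>0\}$. Let $F\in C^1(\RR)$ be nonnegative, nondecreasing and convex. Let $v\in C^\infty(\overline{B_1\cap D})$ solve $-\Delta v=F(v)$, with $\int F'(v)\xi^2\le\int|\nabla\xi|^2$ for all $\xi\in C_c^1(B_1\cap D)$. If $D=\RR^N_+$, assume also that $v\ge0$ and that $v=0$ on $\{x_N=0\}$. Then
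$$\|v\|_{C^{\alpha_0}(\overline{B_{1/2}\cap D})}\le C\|v\|_{L^1(B_1\cap D)},$$
where $\alpha_0\in(0,1)$ and $C$ depend only on $N$.
\end{lem}

\section{Proof of Theorem \ref{th1}}

For $N\le9$, fix $\alpha\in(0,\alpha_0)$. We begin with a Liouville property for limits of approximately stable functions. The approximation step is modelled on \cite[Section 4]{CFRS}.

\begin{lem}\label{limit}
Let $N\le9$ and let $D$ be $\RR^N$ or $\RR^N_+$. Let $U_k$ be $C^2$ functions, defined on any given compact subset of $D$ for large $k$, which converge locally uniformly to $U$. Let $F_k:\RR\to[0,\infty)$ be convex and nondecreasing, with right derivative $F_k'$. Assume that

$(a)$ $\Delta U_k+F_k(U_k)\to0$ in $L^1_{\rm loc}(D)$;

$(b)$ $\limsup_k\int F_k'(U_k)\xi^2\le\int|\nabla\xi|^2$ for all $\xi\in C_c^\infty(D)$;

$(c)$ $|U|\le C|x|^\alpha$ if $D=\RR^N$, and $0\le U\le Cx_N^\alpha$ if $D=\RR^N_+$.\\
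Then $U\equiv0$.
\end{lem}

\begin{proof}
Suppose not. By $(c)$, $U$ is nonconstant. Put $S=\sup U\le\infty$.

\smallskip
\noindent{\sc Step 1.} {\bf The limit inequalities.}
By $(a)$, $F_k(U_k)$ tends to $-\Delta U$ in the sense of distributions, so it is bounded in $L^1_{\rm loc}$. Hence $F_k(t)$ is bounded for each $t<S$, and by convexity so is $F_k'(t)$. Along a subsequence, $F_k\to F$ locally uniformly on $(-\infty,S)$. By $(b)$ we may also assume that $F_k'(U_k)\,dx$ converges weakly to a Radon measure $m$ on $D$. Then
$$Q(\xi):=\int|\nabla\xi|^2-\int\xi^2\,dm\ge0$$
for all $\xi\in C_c^\infty(D)$ and, by mollification, for all $\xi\in H^1\cap C_c(D)$.

Let $v$ be continuous on an open subset of $D$, with $v\le U$ and $v<S$. Given $\delta>0$, on compact sets and for large $k$ we have
$$F_k(v-\delta)\le F_k(U_k)\le F_k(v)+F_k'(U_k)(U_k-v).$$
Therefore, as measures,
\begin{equation}\label{two}
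F(v)\le-\Delta U\le F(v)+(U-v)\,m.
\end{equation}

\noindent{\sc Step 2.} {\bf Smooth stable solutions below $U$.}
Let $O=B_{2R}\cap D$, with $R$ so large that $t_0=\min_{\overline O}U<S$. Then $m(O)<\infty$. Indeed, in the half-space case $U$ is small near $\partial D$, so $m$ has bounded density there. For $0<\ep<1$ set
$$U_\ep=U-\ep(U-t_0),\qquad F_\ep(t)=(1-\ep)\int F(t-\ep s)\varrho(s)\,ds,$$
where $0\le\varrho\in C_c^\infty(1,2)$ and $\int\varrho=1$. Then $\max_{\overline O}U_\ep<S$. On $(-\infty,S+\ep)$ the function $F_\ep$ is smooth, convex and nondecreasing, and
$$(1-\ep)F(t-2\ep)\le F_\ep(t)\le(1-\ep)F(t-\ep).$$
We replace it by its tangent line beyond $\max_{\overline O}U_\ep+\ep$.

By \eqref{two}, $-\Delta U_\ep\ge F_\ep(U_\ep+\ep)$ in $O$. Monotone iteration starting from $t_0$ gives $v_\ep\in C(\overline O)$ with
$$-\Delta v_\ep=F_\ep(v_\ep)\ \mbox{ in }O,\qquad v_\ep=U_\ep\ \mbox{ on }\partial O,\qquad t_0\le v_\ep\le U_\ep.$$
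It is smooth in $O$, and also up to the flat boundary, where it vanishes. Let $z_\ep=U_\ep-v_\ep$. Using \eqref{two} once more, with $v=v_\ep-2\ep$, we obtain
\begin{equation}\label{z}
F_\ep'(v_\ep)(z_\ep+\ep)\le-\Delta z_\ep\le(z_\ep+C_R\ep)\,m\quad\mbox{in }O.
\end{equation}
The first inequality provides a positive super-solution of the linearized equation. So $v_\ep$ is stable and Lemma \ref{cfrs} applies to it.

\smallskip
\noindent{\sc Step 3.} {\bf Convergence to $U$.}
By the interior estimate of Lemma \ref{cfrs}, $z_\ep\to z$ locally uniformly in $O$ along a sequence $\ep\to0$. We have $0\le z\le U-h$, where $h$ is the harmonic extension of $U|_{\partial O}$. Thus $z$, extended by zero, is continuous on $\overline D$. By \eqref{z}, $0\le-\Delta z\le zm$ in $O$, and in particular $z\in H^1_{\rm loc}(O)$.

Testing with $\xi_\delta=(z-\delta)^+$ gives
$$0\le Q(\xi_\delta)\le\delta\int\xi_\delta\,dm\to0\quad\mbox{as }\delta\to0.$$
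The Cauchy--Schwarz inequality for $Q$ yields $Q(\xi_\delta,\chi)\to0$ for every $\chi\in C_c^\infty(D)$. This means that $-\Delta z=zm\ge0$ in the whole of $D$. Since $z\ge0$ vanishes outside $O$, the strong maximum principle gives $z\equiv0$.

Hence $v_\ep\to U$. Lemma \ref{cfrs}, rescaled to $B_R$, and $(c)$ now bound the $C^{\alpha_0}$ seminorm of $U$ on $B_{R/2}\cap D$ by $CR^{\alpha-\alpha_0}$. Letting $R\to\infty$ shows that $U$ is constant, a contradiction.
\end{proof}

To treat $p<2$ and $p=2$ together, let $\mu\in[\mu^*/2,\mu^*)$ and $u=u_\mu$, and put
$$\begin{array}{lllll}
w=u,&\Phi(w)=f(u),&h=g(u),&\sigma=\la&\mbox{if }p<2,\\[2pt]
w=(e^{\la u}-1)/\la,&\Phi(w)=e^{\la u}f(u),&h=e^{\la u}g(u),&\sigma=0&\mbox{if }p=2.
\end{array}$$
In the second case $\Phi'(w)=\la f(u)+f'(u)$, so $\Phi$ is convex, nondecreasing and superlinear. We set $\Phi=\Phi(0)$ on $(-\infty,0)$. From \eqref{gbound} and \eqref{stab}, with an integration by parts if $p=2$, we get
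\begin{equation}\label{w}
\begin{gathered}
-\Delta w=\mu K\Phi(w)+\sigma|\nabla w|^p+h,\qquad 0\le h\le Vw,\\
\int(\mu K\Phi'(w)-V)\xi^2\le\int\Big|\nabla\xi-\frac{p\sigma}2|\nabla w|^{p-2}\nabla w\,\xi\Big|^2.
\end{gathered}
\end{equation}
Here $V=C$ on $\{w\ge1\}$ and $V=Cd^{-2}$ on $\{w<1\}$, with $C$ independent of $\mu$.

Consider a sequence $w_k$ of such functions. Suppose that, possibly after rotations, $U_k(y)=(w_k(x_k+\rho_ky)-c_k)/A_k$ converges locally uniformly in $D$, and that
\begin{equation}\label{small}
\rho_k\to0,\qquad \ep_k:=\sigma A_k^{p-1}\rho_k^{2-p}\to0,\qquad \rho_k^2V_k\to0,\qquad \rho_k^2h_k/A_k\to0,
\end{equation}
the last two limits being locally uniform in $y$. Then $(a)$ and $(b)$ of Lemma \ref{limit} hold with
$$F_k(t)=\mu_kK(x_k)\rho_k^2\,\Phi(c_k+A_kt)/A_k.$$
Indeed, the $U_k$ are superharmonic and locally bounded, so $\Delta U_k$ and $|\nabla U_k|^2$ are bounded in $L^1_{\rm loc}$. Hence $\ep_k|\nabla U_k|^p\to0$ in $L^1_{\rm loc}$ and $\ep_k|\nabla U_k|^{p-1}\to0$ in $L^2_{\rm loc}$. Moreover $K(x_k+\rho_ky)/K(x_k)\to1$ locally uniformly.

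We first use this to obtain an interior estimate, by the scaling method of Simon \cite{Si}.

\begin{lem}\label{holder}
Let $N\le9$ and $M=\max w$. If $2r\le d(x_0)$ and $\sigma M^{p-1}r^{2-p}\le\la$, then
$$|w(x)-w(y)|\le CM(|x-y|/r)^\alpha\quad\mbox{for }x,y\in B_{r/2}(x_0),$$
with $C$ independent of $\mu$, $x_0$ and $r$.
\end{lem}

\begin{proof}
Let $\delta(x)$ be the distance to $\partial B_r(x_0)$. It is enough to bound the finite quantity
$$\Lambda=\sup_{x\ne y\in B_r(x_0)}\min\{\delta(x),\delta(y)\}^\alpha\,\frac{|w(x)-w(y)|}{M|x-y|^\alpha}.$$
Suppose $\Lambda_k\to\infty$ along a sequence of solutions and balls, and choose $x_k,y_k$ realizing at least $\Lambda_k/2$. Put $\rho_k=|x_k-y_k|$, $A_k=|w_k(x_k)-w_k(y_k)|\le M_k$ and $\delta_k=\min\{\delta(x_k),\delta(y_k)\}\le r_k$. Then
$$\frac{A_k}{M_k}\Big(\frac{\delta_k}{\rho_k}\Big)^\alpha\to\infty,\qquad\mbox{so}\qquad \frac{\rho_k}{\delta_k}\to0\quad\mbox{and}\quad \frac{M_k}{A_k}\Big(\frac{\rho_k}{r_k}\Big)^2\to0.$$
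With $c_k=w_k(x_k)$, the function $U_k$ vanishes at $0$, has modulus $1$ at some unit vector, and has $C^\alpha$ seminorm at most $4$ in the ball of radius $\delta_k/(2\rho_k)$. A subsequence converges in $\RR^N$ to some $U\not\equiv0$ with $|U(y)|\le4|y|^\alpha$. In the original ball we have $V_k\le Cr_k^{-2}$ and $h_k\le CM_kr_k^{-2}$, so \eqref{small} holds. This contradicts Lemma \ref{limit}.
\end{proof}

The next two lemmas concern the equation
\begin{equation}\label{L}
-\Delta U=F(U)+\la|\nabla U|^p,\qquad 0<U\le1,
\end{equation}
where $F\ge0$ is Lipschitz on $[0,1]$ and $F(0)=0$. The first is a moving plane argument in the manner of \cite{BCN}.

\begin{lem}\label{half}
A solution of \eqref{L} in $\RR^N_+$ with $U\le Cx_N$ does not attain its supremum.
\end{lem}

\begin{proof}
Rescaled interior estimates show that $\nabla U$ is bounded. Hence $U$ solves a linear equation with bounded coefficients, and so does $z_t(x)=U(x',2t-x_N)-U(x)$ in $\Sigma_t=\{0<x_N<t\}$, uniformly in $t$. By the maximum principle in narrow strips,
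$$T=\sup\{t:\ z_s\ge0\mbox{ in }\Sigma_s\mbox{ for all }s\le t\}>0.$$
Suppose $T<\infty$, and let $e(x')=U(x',T)$. Harnack's inequality and the gradient estimate give $ce(x')\le U\le Ce(x')$ and $|\nabla U|\le Ce(x')$ for $T/2\le x_N\le4T$. In $\Sigma_T$ the function $U$ is nondecreasing in $x_N$, so the boundary Lipschitz estimate gives $U\le Cx_Ne(x')$ there. Thus $z_T\ge ce(x')$ for small $x_N$.

By Harnack's inequality for $z_T$, we get $z_T\ge c_\delta e(x')$ in $\Sigma_{T-\delta}$ for each $\delta>0$. Since $|z_t-z_T|\le C(t-T)e(x')$ there, $z_t\ge0$ in $\Sigma_{T-\delta}$ for $t$ slightly larger than $T$. For small $\delta$ the rest of $\Sigma_t$ is a narrow strip, so $z_t\ge0$ in $\Sigma_t$. This contradicts the definition of $T$.

Therefore $U(x+e_N)-U(x)\ge0$ in $\RR^N_+$. At a maximum point of $U$ this function would vanish. It would then vanish identically by the strong maximum principle, although it is positive on $\{x_N=0\}$.
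\end{proof}

\begin{lem}\label{three}
Let $N\le3$ and let $U$ solve \eqref{L} in $\RR^N$. Put $b=DH(\nabla U)$. Suppose that $\nabla(F(U))=c\nabla U$ for a bounded function $c$ such that $\int c\,\xi^2\le\int|\nabla\xi-\frac12b\xi|^2$ for all $\xi\in C^1_c(\RR^N)$. Then $U$ is constant.
\end{lem}

\begin{proof}
We have $U\in W^{3,s}_{\rm loc}$ for all $s<\infty$, and $\rho=|\nabla U|$ satisfies $(\Delta+b\cdot\nabla)(\rho^2/2)=|D^2U|^2-c\rho^2$. The Sternberg--Zumbrun test function $\xi=\rho\eta$ (see \cite{SZ}) gives
$$\int(|D^2U|^2-|\nabla\rho|^2)\eta^2\le\int\rho^2\big|\nabla\eta-\tfrac12b\eta\big|^2.$$
Where $\rho>0$, let $\nu=\nabla U/\rho$ and $T=\Delta U-U_{\nu\nu}$; elsewhere let $T=0$. As $N\le3$, we have $T^2\le2(|D^2U|^2-|\nabla\rho|^2)$. With $X=\la\|\rho^p\eta\|_2$ and $Y=\|\rho\nabla\eta\|_2$, it follows that $\|T\eta\|_2\le\sqrt2(Y+pX/2)$.

Now multiply the identity ${\rm div}(\rho^p\nabla U)=\rho^p((p+1)\Delta U-pT)$ by $\eta^2$ and use $-\Delta U\ge\la\rho^p$. We find
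$$(p+1)X\le2Y+p\sqrt2\,(Y+pX/2).$$
Since $p+1>p^2/\sqrt2$, this gives $X\le CY$. Let $\eta$ be a standard cut-off function at scale $R$. As $U$ is bounded and superharmonic, $Y^2\le CR^{N-4}\to0$. Hence $\rho\equiv0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1} completed.} By Lemma \ref{branch}(iv) it is enough to prove the uniform bound. Suppose it fails. By Lemma \ref{branch}(ii), every large number is then the maximum of $w$ for some $\mu\in[\mu^*/2,\mu^*)$. We may therefore prescribe a sequence $M_k\to\infty$, and find $\mu_k\to\mu^*$ and $x_k\in\Omega$ with $w_k(x_k)=\max w_k=M_k$. Each of the hypotheses (i)--(iii) places us in one of the following two cases.

\medskip
\noindent{\sc Case 1.} {\bf $N\le9$, and either $p=2$ or $\ell_+=\infty$.}

If $p<2$, choose $M_k$ with $f(M_k/2)/M_k^q\to\infty$, and let $r_k=\min\{d(x_k)/2,\,M_k^{-1/\beta}\}$. If $p=2$, let $r_k=d(x_k)/2$. By Lemma \ref{holder}, $w_k\ge M_k/2$ in $B_{\theta r_k}(x_k)$ for a fixed $\theta>0$. Testing \eqref{w} with a cut-off function in $B_{r_k}(x_k)$, we obtain
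$$r_k^2\,\Phi(M_k/2)\le CM_k.$$
If $p<2$, this gives $r_kM_k^{1/\beta}\to0$, because $q-1=2/\beta$. So $r_k=d(x_k)/2$ for large $k$. If $p=2$, it gives $r_k\to0$, because $\Phi$ is superlinear. Let
$$\rho_k={\rm dist}\big(\{w_k\ge M_k/2\},\partial\Omega\big)\le d(x_k).$$
In both cases
$$\rho_k\to0,\qquad \sigma M_k^{p-1}\rho_k^{2-p}\to0,\qquad \Phi(w_k)\le CM_k\rho_k^{-2}\ \mbox{ in }\{d<\rho_k\}.$$
Lemma \ref{barrier}, with $W=w_k/M_k$ and $t=1/M_k$, yields $w_k/M_k\le1/M_k+Cd/\rho_k$.

Choose $\bar x_k\in\partial\Omega$ at distance $\rho_k$ from $\{w_k\ge M_k/2\}$, and rotate so that the inner normal at $\bar x_k$ is $e_N$. By Lemma \ref{holder}, a subsequence of $U_k(y)=w_k(\bar x_k+\rho_ky)/M_k$ converges locally uniformly in $\RR^N_+$ to a superharmonic function $U$ with
$$U(e_N)=\tfrac12,\qquad 0\le U\le\min\{1,Cy_N\}\le Cy_N^\alpha.$$
The strong maximum principle gives $U>0$. So, for $y$ in a compact set and $k$ large, we have $w_k\ge1$, and hence $V_k\le C$ and $h_k\le CM_k$. Thus \eqref{small} holds with $A_k=M_k$. Lemma \ref{limit} gives $U\equiv0$, a contradiction.

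\medskip
\noindent{\sc Case 2.} {\bf $p<2$, $\ell_-<\infty$, and one of the following holds: $\ell_-=0$; or $\ell_-=\ell_+$ and $N\le10$; or $N\le3$.}

Choose $M_k$ with $f(2M_k)/(2M_k)^q\to\ell_-$. Put $r_k=M_k^{-1/\beta}$ and
$$U_k(y)=w_k(x_k+r_ky)/M_k,\qquad F_k(s)=\mu_kK(x_k)f(M_ks)/M_k^q.$$
This scaling leaves the coefficient $\la$ unchanged. The convex nondecreasing functions $F_k$ are bounded on $[0,2]$. Along a subsequence they converge uniformly on $[0,3/2]$ to a Lipschitz function $F$ with $F(0)=0$.

Lemma \ref{barrier} gives $w_k/M_k\le1/M_k+Cd/r_k$, and in particular $d(x_k)\ge cr_k$. By \eqref{gbound}, the rescaled singular term is locally bounded. Hence a subsequence of $U_k$ converges in $C^1_{\rm loc}$ to a superharmonic function $U$, defined in $\RR^N$ or in a half-space containing $0$, with $0<U\le1=U(0)$. Since $U>0$, the terms containing $g$ and $g'$ vanish in the limit, and $U$ solves \eqref{L}. Lemma \ref{half} rules out the half-space. So $U$ is entire, and \eqref{mean} gives
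$$\frac1{|B_R|}\int_{B_R}U\le CR^{-\beta}\quad\mbox{for all }R>0.$$
In particular $U$ is not constant.

Let $c$ be a weak-$*$ limit of $F_k'(U_k)$. Then $\nabla(F(U))=c\nabla U$, and \eqref{stab} passes to the limit as
$$\int c\,\xi^2\le\int\big|\nabla\xi-\tfrac12DH(\nabla U)\xi\big|^2.$$
If $N\le3$, this contradicts Lemma \ref{three}. If $\ell_-=0$, then $F\equiv0$, and the strong maximum principle gives $U\equiv1$, again a contradiction. If $\ell_-=\ell_+>0$, then $F(s)=as^q$ for some $a>0$, and $c=aqU^{q-1}$ by convexity. Then $a^{1/(q-1)}U$ satisfies \eqref{E} and \eqref{S} for some $\kappa>0$, which contradicts Theorem \ref{th2}. \hfill$\square$

\section{Proof of Theorem \ref{th2}}

With $\beta=2/(q-1)$ we have
$$q=\frac{\beta+2}\beta,\qquad p=\frac{\beta+2}{\beta+1},\qquad p'=\beta+2,\qquad \frac2p=1+\frac1q,\qquad\frac2{p'}=1-\frac1q.$$
We measure the strength of the convection by
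$$L=q^{-1}(p')^{2/p'}(p\kappa)^{2/p}.$$
For a positive solution $u$ of \eqref{E}, write $\rho=|\nabla u|$, $s=\rho/u$ and $h=\kappa\rho^{p-1}$. We show that the existence of $u$ bounds $L$ from above, that stability bounds $L$ from below, and that the two bounds are incompatible. The upper bound uses Bernstein's method, as in \cite{BGV}.

\begin{lem}\label{upper}
Let $N\le10$ and $k\in[0,1]$, and assume that $\omega:=\dfrac{k(9p-11)_+^2}{4(9-8k)}<1$. If \eqref{E} has a positive solution, then
$$L\le A:=\Big(9-\frac{11k}q\Big)(1-\omega)^{-1/p^2}.$$
\end{lem}

\begin{proof}
The doubling lemma \cite{PQS} gives points $x_j$ such that $u\le2^\beta u(x_j)$ in the ball of centre $x_j$ and radius $ju(x_j)^{-1/\beta}$. The rescaled solutions $u(x_j+u(x_j)^{-1/\beta}y)/u(x_j)$ converge along a subsequence to a bounded positive solution of \eqref{E}. So we may assume that $u$ is bounded.

Then $\nabla u$ is bounded, and $u$ solves a linear equation with bounded coefficients. Harnack's inequality and the gradient estimate give $\rho\le Cu$. Thus $P=\rho/u^k$ is bounded, and $\sup P>0$. Take a maximizing sequence $x_j$ for $P$. If $u(x_j)\to0$ along a subsequence, then $u(x_j+\cdot)/u(x_j)$ converges in $C^1_{\rm loc}$ to a positive entire harmonic function, that is, to $1$. This would give $P(x_j)\to0$. Hence $u(x_j)\ge c>0$. Replacing $u$ by a limit of translates, we may assume that $P$ attains a positive maximum.

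Let $\mathcal A=\Delta+p\kappa\rho^{p-2}\nabla u\cdot\nabla$. Where $\rho>0$, the solution is smooth. Setting $y=u^q/\rho$, so that $ys=u^{q-1}$, we compute
$$\mathcal A\log\rho=\frac{|D^2u|^2}{\rho^2}-2|\nabla\log\rho|^2-qys,\qquad
\mathcal A\log u=-ys+(p-1)hs-s^2.$$
At the maximum point, $\nabla\log\rho=ks\nu$ with $\nu=\nabla u/\rho$. So $u_{\nu\nu}=ks\rho$, and the trace of $D^2u$ on $\nu^\perp$ is $-(y+h+ks)\rho$. Since $N-1\le9$,
$$|D^2u|^2/\rho^2\ge k^2s^2+(y+h+ks)^2/9.$$
Therefore, at that point,
$$0\ge9\mathcal A\log P\ge(y+h)^2+k(9-8k)s^2-k(9p-11)hs-(9q-11k)ys.$$
The two middle terms add up to at least $-\omega h^2$. The arithmetic-geometric mean inequality with weights $1/p'^2$, $2/(pp')$, $1/p^2$ now gives
$$(9q-11k)u^{q-1}\ge y^2+2yh+(1-\omega)h^2\ge(1-\omega)^{1/p^2}(p'y)^{2/p'}(ph)^{2/p}.$$
Finally, $(p'y)^{2/p'}(ph)^{2/p}=qLu^{q-1}$.
\end{proof}

For the lower bound we test with powers of $u$, as in \cite{CR,F}. The new difficulty is the negative term produced by the square of the drift.

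\begin{lem}\label{lower}
Let $N\le10$, $\gamma\ge4/\beta$ and $\gamma>1/2$. Put $\theta=\gamma^2/(2\gamma-1)$, and assume that
$$X:=q-\theta>0,\qquad Y:=\tfrac12\beta(\beta+1)(p\gamma-\theta)>0.$$
If \eqref{E} has a positive stable solution, then $L\ge B:=4X^{1/q}Y^{1-1/q}$.
\end{lem}

\begin{proof}
Take $\xi=u^\gamma\eta$ in \eqref{S}, and add $\theta$ times the identity obtained by testing \eqref{E} with $u^{2\gamma-1}\eta^2$. For any positive $\gamma$ and $\theta$, this gives
\begin{equation}\label{comb}
\int u^{2\gamma}E\,\eta^2\le C\int u^{2\gamma}\big((s+h)|\eta\nabla\eta|+|\nabla\eta|^2\big),
\end{equation}
where
$$E=(q-\theta)u^{q-1}+\big(\theta(2\gamma-1)-\gamma^2\big)s^2+(p\gamma-\theta)hs-\frac{p^2}4h^2.$$
Observe that $(u^{q-1})^{1/q}(hs)^{1-1/q}=\kappa^{-2/p}h^2$. The arithmetic-geometric mean inequality with weights $1/q$ and $2/p'$ yields
$$(q-\theta)u^{q-1}+(p\gamma-\theta)hs\ge\big(q(q-\theta)\big)^{1/q}\Big(\frac{p'(p\gamma-\theta)}2\Big)^{1-1/q}\kappa^{-2/p}h^2=\frac BL\cdot\frac{p^2}4h^2.$$
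In the last step we used $p'^2/(pq)=\beta(\beta+1)$.

Suppose $L<B$. Increase $\gamma$ slightly, and take $\theta$ slightly larger than the new value of $\gamma^2/(2\gamma-1)$. Then $\gamma\beta>4$, and $E\ge c(u^{q-1}+s^2+h^2)$ for some $c>0$. By \eqref{comb} and Young's inequality,
$$\int u^{2\gamma+q-1}\eta^2\le C\int u^{2\gamma}|\nabla\eta|^2.$$
Let $\eta=\zeta^{\gamma\beta+1}$, where $\zeta$ is a standard cut-off function between $B_R$ and $B_{2R}$. H\"older's inequality gives $\int_{B_R}u^{2\gamma+q-1}\le CR^{N-2-2\gamma\beta}$. The exponent is negative, so $u\equiv0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2} completed.} For each $\beta>0$ we must find admissible $k$ and $\gamma$ with $A<B$. Note that $9p-11=(7-2\beta)/(\beta+1)$.

\medskip
\noindent{\sc Case 1.} {\bf $\beta\ge5/2$.} Take $k=1$, so that $\omega\le4/49$. Since $\beta(18-2\beta)\le\frac{22}3(\beta+2)$ for all $\beta$,
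$$A\le\frac{49}{45}\cdot\frac{(18-2\beta)_+}{\beta+2}\le\frac{49}{45}\cdot\frac{22}{3\beta}<\frac8\beta.$$
Take $\gamma=q$. Then $X=\frac{2(\beta+2)}{\beta(\beta+4)}$ and $Y=\frac{3(\beta+2)^2}{2(\beta+4)}$, and
$$\frac4B\le\frac1{qX}+\Big(1-\frac1q\Big)\frac1Y=\frac\beta2-\frac{2\beta}{(\beta+2)^2}+\frac{4(\beta+4)}{3(\beta+2)^3}<\frac\beta2.$$
Thus $A<8/\beta<B$.

\medskip
\noindent{\sc Case 2.} {\bf $0<\beta\le5/2$.} Take $\gamma=4/\beta$, which gives
$$X=\frac{6-\beta}{8-\beta},\qquad Y=\frac{2(12+2\beta-\beta^2)}{8-\beta}.$$
Then $B$ is decreasing in $\beta$. Indeed, $X'<0$, $Y/X\ge4$, and
$$(\beta+2)\frac{Y'}Y=\frac{(4-\beta^2)(14-\beta)}{(8-\beta)(12+2\beta-\beta^2)}\le\frac23<\log4,$$
so that
$$(\log B)'=\frac{X'}{qX}+\frac2{(\beta+2)^2}\Big((\beta+2)\frac{Y'}Y-\log\frac YX\Big)<0.$$
For fixed $k$, both $9-11k/q$ and $\omega$ are nonincreasing in $\beta$, while $1/p^2$ is increasing. On an interval of values of $\beta$, we therefore bound $A$ from above by evaluating the first two quantities at the left end point and the exponent at the right end point. We bound $B$ from below by its value at the right end point. The results are as follows.
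$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|l|l}
\beta&k&\mbox{upper bound for }A&\mbox{lower bound for }B\\ \hline
(0,\frac45]&0&9&4(\frac{13}{18})^{2/7}(\frac{18}5)^{5/7}>9.09\\
{[\frac45,1]}&\frac12&\frac{52}7(\frac{40}{31})^{4/9}<8.33&4(\frac57)^{1/3}(\frac{26}7)^{2/3}>8.57\\
{[1,\frac54]}&\frac23&\frac{59}9(\frac{88}{63})^{81/169}<7.70&4(\frac{19}{27})^{5/13}(\frac{23}6)^{8/13}>7.98\\
{[\frac54,\frac74]}&\frac34&\frac{303}{52}(\frac43)^{121/225}<6.81&4(\frac{17}{25})^{7/15}(\frac{199}{50})^{8/15}>6.97\\
{[\frac74,\frac52]}&1&\frac{58}{15}(\frac{121}{72})^{49/81}<5.30&4(\frac7{11})^{5/9}(\frac{43}{11})^{4/9}>5.70
\end{array}$$
In every row $\omega<1$ and $A<B$. This proves Theorem \ref{th2}. \hfill$\square$

\section{Proof of Theorem \ref{th3}}

We compare with the singular solution of the Gelfand equation and use Hardy's inequality, following \cite{JL,BV}. The choice of $f$ for $p=2$ is essentially an example from \cite{T}. Let $\la\le1/2$; then $f$ satisfies $(f)$ and does not oscillate critically. By Lemma \ref{branch}(iv), it is enough to prove nonexistence for $\mu=\mu^*$.

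Suppose a solution exists. The minimal solution $u$ for $\mu=\mu^*$ is radial. Define $w$ and $\sigma$ as in Section 3. In both cases $\Phi(w)=e^w$, and
$$-\Delta w=G(w)+\sigma|\nabla w|^p+\mu^*e^w,\qquad G>0,\quad G'\le\la.$$
Indeed, $G=g$ if $p<2$, while $G'(w)=\la u^{-1/2}-\frac12u^{-3/2}$ if $p=2$. Write $r=|x|$.

\smallskip
\noindent{\sc Step 1.} {\bf We have $\mu^*e^w\le2(N-2)r^{-2}$.}
The function $z=\log\big(2(N-2)/(\mu^*r^2)\big)-w$ tends to $+\infty$ at the origin. Suppose it has a first zero $r_0<1$. Then $z\in H_0^1(B_{r_0})$, and
$$-\Delta z\le2(N-2)r^{-2}(1-e^{-z})<2(N-2)r^{-2}z\quad\mbox{in }B_{r_0}\setminus\{0\}.$$
Testing with $z$ contradicts Hardy's inequality, since $2(N-2)\le(N-2)^2/4$ for $N\ge10$.

\smallskip
\noindent{\sc Step 2.} {\bf The drift is small.}
Let $b=p\sigma|\nabla w|^{p-2}\nabla w$. Put $\delta=2-p$ if $p<2$, and $\delta=1$ if $p=2$. We claim that $|b|\le C\la r^{\delta-1}$ for small $\la$, with $C=C(N,p)$. This is trivial for $p=2$. For $p<2$, \eqref{gbound} gives $g(u)\le C(1-r)^{-2/3}$. Integrating the radial equation and using Step 1, we get
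$$r|w'(r)|\le C_1+\la\sup_{t\le r}\big(t|w'(t)|\big)^p,\qquad C_1=C_1(N).$$
If $\la(2C_1)^p<C_1$, continuity in $r$ gives $r|w'|\le2C_1$, which proves the claim. In particular $b$ is bounded in $B_1$, and so is $\nabla w$ when $p<2$.

\smallskip
\noindent{\sc Step 3.} {\bf Continuation beyond $\mu^*$.}
Let $\mathcal L=\Delta+b\cdot\nabla+\mu^*e^w+\la$ and $\varphi=r^{1-N/2}(2-r^\delta)\ge1$. By Steps 1 and 2, for small $\la$,
$$\mathcal L\varphi\le(-\delta^2+C\la)\,r^{\delta-1-N/2}<0\quad\mbox{in }B_1\setminus\{0\}.$$
Let $\chi>0$ be the principal Dirichlet eigenfunction of $-\mathcal L$ in $B_1$. The quotient $\chi/\varphi$ attains its maximum at an interior point other than $0$, and there $\mathcal L\chi<0$. So the principal eigenvalue is positive. Hence there is $\psi\in C^2(B_1)\cap C^1(\overline{B_1})$, positive in $B_1$ and zero on $\partial B_1$, with $\mathcal L\psi=-1$.

For small $\ep>0$, the function $\bar w=w+\ep\psi$ satisfies
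$$-\Delta\bar w\ge G(\bar w)+\sigma|\nabla\bar w|^p+\mu^*e^{\bar w}+\ep/2.$$
Here we used $G'\le\la$, and the fact that the Taylor remainders of the other two terms are uniformly $o(\ep)$. Since $\bar w$ is bounded, it yields a super-solution of \eqref{P} for some $\mu>\mu^*$. This contradicts Lemma \ref{branch}(i) and proves Theorem \ref{th3}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AB} H. Abdel Hamid and M.-F. Bidaut-V\'eron, On the connection between two quasilinear elliptic problems with source terms of order 0 or 1, arXiv:0811.3292.
\bibitem{AC} H. Amann and M. G. Crandall, On some existence theorems for semi-linear elliptic equations, {\it Indiana Univ. Math. J.} {\bf 27} (1978), 779--790.
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 25} (1997), 69--94.
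\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'\i a-Huidobro and L. V\'eron, A priori estimates for elliptic equations with reaction terms involving the function and its gradient, {\it Math. Ann.} {\bf 378} (2020), 13--56.
\bibitem{B} H. Brezis, Is there failure of the inverse function theorem?, in {\it Morse Theory, Minimax Theory and their Applications to Nonlinear Differential Equations}, International Press, 2003, 23--33.
\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, {\it Rev. Mat. Univ. Complut. Madrid} {\bf 10} (1997), 443--469.
\bibitem{C} X. Cabr\'e, Estimates controlling a function by only its radial derivative and applications to stable solutions of elliptic equations, arXiv:2211.13033.
\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, {\it Acta Math.} {\bf 224} (2020), 187--252.
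\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, {\it Arch. Rational Mech. Anal.} {\bf 58} (1975), 207--218.
\bibitem{E} I. U. Erneta, Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains, arXiv:2305.07062.
\bibitem{F} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\RR^N$, {\it J. Math. Pures Appl.} {\bf 87} (2007), 537--561.
\bibitem{GR} M. Ghergu and V. R\u adulescu, Multiparameter bifurcation and asymptotics for the singular Lane-Emden-Fowler equation with convection term, arXiv preprint, February 2005.
\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, {\it Comm. Partial Differential Equations} {\bf 6} (1981), 883--901.
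\bibitem{HZZ} L.-H. Huang, Y. Zhou and W. Zou, Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.
\bibitem{JL} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, {\it Arch. Rational Mech. Anal.} {\bf 49} (1973), 241--269.
\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, {\it Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.
\bibitem{MWZ} X.-N. Ma, W. Wu and Q. Zhang, Liouville theorem for elliptic equations involving the sum of the function and its gradient in $\RR^n$, arXiv:2311.04641.
\bibitem{N} G. Nedev, Regularity of the extremal solution of semilinear elliptic equations, {\it C. R. Acad. Sci. Paris} {\bf 330} (2000), 997--1002.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} {\bf 139} (2007), 555--579.
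\bibitem{Si} L. Simon, Schauder estimates by scaling, {\it Calc. Var. Partial Differential Equations} {\bf 5} (1997), 391--407.
\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, {\it Arch. Rational Mech. Anal.} {\bf 141} (1998), 375--400.
\bibitem{T} J. Terra, Stable solutions for equations with a quadratic gradient term, {\it Electron. J. Differential Equations} {\bf 2016}, No. 196, 1--22.
\end{thebibliography}

\end{document}
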